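# A short proof of Mayer's lower bound for the hyperbolic dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mayer proved that a meromorphic function with a logarithmic Hölder tract satisfies $\operatorname{HypDim}(f)\ge\Theta\ge1$, where $\Theta$ is defined by the integral means spectrum of the tract at infinity. We give a short, complete proof that quotes only Koebe's growth and one-quarter theorems. Our construction of repellers does not use the Hölder condition, so it also gives an integral means bound for arbitrary logarithmic tracts.

## 1. Introduction

### The theorem

Let $f:\mathbb C\to\hat{\mathbb C}$ be meromorphic. An *expanding repeller* is a compact set $X\subset\mathbb C$ such that:

- $f(X)=X$;
- $|(f^n)'|\ge c\lambda^n$ on $X$ for all $n$, with some $c>0$ and $\lambda>1$;
- every orbit that stays in a small enough neighbourhood of $X$ lies in $X$.

Such a set lies in the Julia set, since the iterates are bounded on it and their derivatives tend to infinity. The *hyperbolic dimension* $\operatorname{HypDim}(f)$ is the supremum of the Hausdorff dimensions of these sets.

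Let $\Omega$ be a logarithmic tract of $f$ over infinity, so that $f:\Omega\to\{r<|w|<\infty\}$ is a universal covering. Conjugating by a dilation, we take $r=1$. As in [M], there is then a conformal map $\varphi$ of $\{\operatorname{Re}z>0\}$ onto $\Omega$ with

$$
f(\varphi(z))=e^z,\qquad \varphi(z)\to\infty\ \text{ as } z\to\infty. \tag{1}
$$

We use nothing else about $f$, so everything below also applies to the tract models of [M].

Fix $\kappa\in(0,1)$; Mayer takes $\kappa=1/(1+2\pi)$. Put

$$
Q_T=\{0<\operatorname{Re}z<2T,\ |\operatorname{Im}z|<T\},\qquad d_T=\operatorname{diam}\varphi(Q_T).
$$

If the tract is *Hölder*, then by definition there are $H,m>0$ and $\alpha\in(0,1]$ such that, for all large $T$,

$$
|\varphi(z)-\varphi(w)|\le H\,T|\varphi'(T)|\left(\frac{|z-w|}{T}\right)^{\alpha}\qquad(z,w\in Q_T), \tag{H1}
$$

$$
|\varphi(z)|\ge m\,d_T\qquad(z\in Q_T\setminus Q_{\kappa T}). \tag{H2}
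$$

With $g_T(z)=\varphi(Tz)/d_T$, the integral means spectrum of the tract is

$$
\beta_\infty(t)=\limsup_{T\to\infty}\frac{1}{\log T}\,\log\max_{\pm}\int_\kappa^1\left|g_T'\left(\tfrac1T\pm iy\right)\right|^t dy,\qquad t\ge0 .
$$

**Theorem A** (Mayer [M, Theorems 1.1 and 4.1]). *If $f$ has a logarithmic Hölder tract over infinity, then $b(t)=\beta_\infty(t)-t+1$ has a unique zero $\Theta$, and*

$$
\operatorname{HypDim}(f)\ge\Theta\ge1 .
$$

### Previous work

Extending work of Stallard, Barański, Karpińska and Zdunik [BKZ] proved that $\operatorname{HypDim}(f)>1$ whenever $f$ has a logarithmic tract. Theorem A improves this when $\Theta>1$. It is sharp: for each $\Theta\in(1,2)$, Mayer and Zdunik [MZ, Theorem 1.3] constructed an entire function with a quasidisk tract and $\operatorname{HypDim}(f)=\Theta$.

Mayer and Urbański [MU1] related $\Theta$ to the convergence of the transfer operator. DeZotti and Rempe-Gillen [DR] obtained related lower bounds for Poincaré functions. Theorem A is quoted in [MZ] and in the survey [MU2], and the only proof of it that I know is the original one.

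### What is new

We give a simpler proof of all of Theorem A, including the existence and uniqueness of $\Theta$. Its dynamical part is the following statement, which needs no geometric hypothesis on the tract.

The injective map $\varphi$ has at most one zero. Fix $a\ge1$ so that there is none in $\{\operatorname{Re}z>a-1\}$; if $0\notin\Omega$, one can take $a=1$. Let $h=\log\varphi$ be a holomorphic logarithm on this half-plane. It is univalent because $e^h$ is. Put

$$
A_t(T)=\int_{\kappa T<|y|<T}|h'(a+iy)|^t\,dy .
$$

**Theorem B.** *Let $\Omega$ be any logarithmic tract of $f$ over infinity, and let $t>0$. If*

$$
\limsup_{T\to\infty}\frac{A_t(T)}{(\log T)^{1+9t}}=\infty,
$$

*then $f$ has an expanding Cantor repeller $X\subset\Omega$ with $\dim_H X\ge t$.*

The idea is to give up uniformly bounded distortion. Mayer works on a slit annulus of fixed modulus. He has to match its radius to $T$, choose the slit, and use the Hölder condition to make the inverse branches map the annulus into itself. We work in logarithmic coordinates, on a rectangle whose sides are of order $\log T$. It is so large that all the relevant branches map it into itself by Koebe's theorems alone. The distortion costs only a power of $\log T$, whereas for $t<\Theta$ the integral $A_t(T)$ exceeds a positive power of $T$ along a sequence.

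Several ingredients come from earlier work. Logarithmic coordinates and estimate (iii) in Section 3 are due to Eremenko and Lyubich [EL]. Iterated function systems on large squares in these coordinates, and the use of curves of infinite length, appear in [BKZ]. Comparing a sum over inverse branches with an integral mean, up to logarithmic factors, is Mayer's idea [M].

## 2. Two standard lemmas

We use two theorems of Koebe [D, Theorems 2.3 and 2.6]. Let $G$ be univalent in the unit disc. The *one-quarter theorem* says that the image of $G$ contains the disc of radius $|G'(0)|/4$ about $G(0)$. The *growth theorem* says that

$$
\frac{|\zeta|}{(1+|\zeta|)^2}\le\frac{|G(\zeta)-G(0)|}{|G'(0)|}\le\frac{|\zeta|}{(1-|\zeta|)^2}.
$$

The first lemma is a crude half-plane form of the growth theorem. The exponent 9 is not optimal.

**Lemma 1.** *Let $g$ be univalent in $\{\operatorname{Re}z>c-1\}$, and let $E\subset\{\operatorname{Re}z\ge c\}$ have diameter at most $D$. Then, for all $z,z',w\in E$,*

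$$
(D+2)^{-9}|g'(w)|\,|z-z'|\le|g(z)-g(z')|\le(D+2)^{9}|g'(w)|\,|z-z'| .
$$

*Proof.* We may take $c=1$. Write $[z,w]=|g(z)-g(w)|/|z-w|$ and $[w,w]=|g'(w)|$. Put $x=\operatorname{Re}z$, $u=\operatorname{Re}w$, $\delta=|z-w|$ and $\sigma=|z+\bar w|$, so that $\sigma^2-\delta^2=4xu$. The growth theorem in the coordinate $\zeta=(z-w)/(z+\bar w)$ gives the two middle inequalities in

$$
\frac{u}{2\sigma}\le\frac{2u\sigma}{(\sigma+\delta)^2}\le\frac{[z,w]}{[w,w]}\le\frac{2u\sigma}{(\sigma-\delta)^2}\le\frac{\sigma^3}{2x^2u}.
$$

The outer ones follow from $\sigma+\delta\le2\sigma$. Since $\sigma\le\delta+2\min(x,u)$, both $\sigma/x$ and $\sigma/u$ are at most $D+2$. So $[z,w]$ and $[w,w]$ agree up to a factor $(D+2)^3$. Apply this three times, along the chain $[z',z],\ [z,z],\ [z,w],\ [w,w]$. ∎

The second lemma is the elementary dimension bound for iterated function systems [F, Proposition 9.7]. We include its proof.

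**Lemma 2.** *Let $\psi_k:S\to S$ be finitely many contractions of a compact set $S\subset\mathbb C$, with pairwise disjoint images. Suppose that $|\psi_k(z)-\psi_k(z')|\ge r_k|z-z'|$, where $0<r_k<1$, and that $\sum_k r_k^t\ge1$ for some $t>0$. Then the limit set $K=\bigcup_k\psi_k(K)$ satisfies $\dim_HK\ge t$.*

*Proof.* Put $p_k=r_k^t/\sum_j r_j^t\le r_k^t$. For a finite word $\omega$, let $\psi_\omega$, $p_\omega$ and $r_\omega$ be the corresponding composition and products. Let $\mu$ be the probability measure on $K$ with $\mu(\psi_\omega(K))=p_\omega$; it has no atoms. Let $\eta>0$ be the least distance between two of the sets $\psi_k(S)$.

If a closed set $Y\subset K$ has more than one point, take the longest word $\omega$ with $Y\subset\psi_\omega(K)$. Then $Y$ meets two of the sets $\psi_\omega(\psi_k(K))$, so $\operatorname{diam}Y\ge\eta r_\omega$. Hence $\mu(Y)\le r_\omega^t\le(\operatorname{diam}Y/\eta)^t$. Summing over any countable cover shows that $K$ has $t$-dimensional Hausdorff measure at least $\eta^t$. ∎

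## 3. Proof of Theorem B

For large $T$, put $L=4\pi\lceil\log T\rceil$. Identifying $\mathbb C$ with $\mathbb R^2$, consider the rectangles

$$
S=[16a,L]\times[0,L],\qquad B_k=[a,L]\times[2kL,\,2(k+1)L]\quad(k\in\mathbb Z).
$$

The translates $S+2ikL\subset B_k$ are pairwise disjoint. Let $I$ be the finite set of $k$ for which $B_k$ meets $\{a+iy:\kappa T<|y|<T\}$, and put

$$
r_k=(3L)^{-9}\max_{B_k}|h'| .
$$

Each $B_k$ has height $2L$, so

$$
A_t(T)\le 2L\,(3L)^{9t}\sum_{k\in I}r_k^t .
$$

By hypothesis, there are therefore arbitrarily large $T$ with $\sum_{k\in I}r_k^t\ge1$. We take such a $T$, large enough for the estimates below.

**The contractions.** Let $k\in I$ and $z\in S+2ikL$. Then $\kappa T/2\le|z|\le2T$, and we have three estimates.

**(i)** $\operatorname{Re}h(z)>16a$. Indeed, $\operatorname{Re}h=\log|\varphi|$ tends to infinity by (1).

**(ii)** $\operatorname{Re}h(z)<L$. Indeed, Lemma 1 with $g=\varphi$ and $E=\{1,z\}$ gives $|\varphi(z)|=O(T^{10})$, and $10<4\pi$.

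**(iii)** $|h'(z)|\le1/4$. Indeed, $\varphi$ is univalent and has no zero in the disc of radius $16$ about $z$. The one-quarter theorem therefore gives $4|\varphi'(z)|\le|\varphi(z)|$.

So $h(S+2ikL)$ lies in the strip $\{16a<\operatorname{Re}z<L\}$ and has diameter less than $L/2$. A vertical translation by a suitable multiple of $2\pi i$ moves it into the interior of $S$. We obtain maps

$$
\psi_k:S\to\operatorname{int}S,\qquad \psi_k(z)=h(z+2ikL)+2\pi i n_k\qquad(k\in I),
$$

with $n_k\in\mathbb Z$. Since $\operatorname{diam}B_k+2\le3L$, Lemma 1 (with $g=h$ and $E=B_k$) and (iii) give

$$
r_k|z-z'|\le|\psi_k(z)-\psi_k(z')|\le\tfrac14|z-z'|\qquad(z,z'\in S).
$$

The map

$$
(k,z)\longmapsto e^{\psi_k(z)}=\varphi(z+2ikL) \tag{2}
$$

is injective on $I\times S$. Hence the sets $\psi_k(S)$ are pairwise disjoint, and $\exp$ is injective on their union. By Lemma 2, the limit set $K$, a Cantor set, has $\dim_HK\ge t$.

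**The repeller.** Let $W=\bigcup_k\psi_k(\operatorname{int}S)$ and $U=\bigcup_k\psi_k(W)$. These sets are open, and $K\subset U\subset W$. Define $F:U\to W$ by $F=\psi_k^{-1}$ on $\psi_k(W)$. Then $|F'|\ge4$, $F(K)=K$, and $K$ is the set of points whose $F$-orbit stays in $U$. So $K$ is an expanding repeller of $F$.

Since $L\in2\pi\mathbb Z$, (1) and (2) give $f(e^{\psi_k(z)})=e^z$. That is, $f\circ\exp=\exp\circ F$ on $U$. As $\exp$ is injective on $W$, this is a conformal conjugacy. Therefore $X=\exp K\subset\Omega$ is an expanding Cantor repeller of $f$, and $\dim_HX=\dim_HK\ge t$. ∎

## 4. Proof of Theorem A

Let $T$ be large and $\kappa T<|y|<T$. All constants, including those implied by $\asymp$, are independent of $T$ and $y$.

**The function $b$ is the growth exponent of $A_t$.** By (H2), and since $d_T\to\infty$,

$$
m\,d_T\le|\varphi(a+iy)|\le|\varphi(1)|+d_T\le2d_T .
$$

Together with Lemma 1 for $\varphi$ and $E=\{1+iy,\,2+iy,\,a+iy\}$, this gives

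$$
|h'(a+iy)|\asymp\frac{|\varphi'(1+iy)|}{d_T}\asymp\frac{|\varphi(2+iy)-\varphi(1+iy)|}{d_T}. \tag{3}
$$

By (3) and a change of variable, the maximum of the two integrals defining $\beta_\infty(t)$ is comparable to $T^{t-1}A_t(T)$. Hence

$$
b(t)=\limsup_{T\to\infty}\frac{\log A_t(T)}{\log T}. \tag{4}
$$

**There is a unique zero.** We claim that

$$
c\,T^{-9}\le|h'(a+iy)|\le C\,T^{-\alpha} \tag{5}
$$

for some $c,C>0$. The lower bound follows from Lemma 1, which gives $|h(a+1)-h(a)|\le(T+3)^9|h'(a+iy)|$. For the upper bound, note that $Q_T$ contains the disc of radius $T$ about $T$, so $T|\varphi'(T)|\le4d_T$ by the one-quarter theorem. By (H1), the last term of (3) is then at most $4HT^{-\alpha}$.

From (4) and (5) we get $b(0)=1$ and

$$
b(t)-9s\le b(t+s)\le b(t)-\alpha s\qquad(s,t\ge0).
$$

Thus $b$ is finite and continuous, and it decreases strictly from $1$ to $-\infty$. It has a unique zero $\Theta$.

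**The bound $\Theta\ge1$.** If $b(1)<0$, then $\sum_{n\ge1} A_1(\kappa^{-n})<\infty$ by (4). The curve $y\mapsto h(a+iy)$ then has finite length. This is impossible, because $\operatorname{Re}h(a+iy)\to\infty$ as $|y|\to\infty$. So $b(1)\ge0$, that is, $\Theta\ge1$.

**The bound $\operatorname{HypDim}(f)\ge\Theta$.** If $0<t<\Theta$, then $b(t)>0$. By (4), $A_t(T)\ge T^{b(t)/2}$ for arbitrarily large $T$, so Theorem B gives $\operatorname{HypDim}(f)\ge t$. Let $t\to\Theta$. ∎

## 5. Comparison and remarks

The table lists each step of the proof in [M, Sections 2, 3 and 5] and what replaces it here.

| Step | In [M] | Here |
|---|---|---|
| Placing the domain | A lemma on level curves crossing circles, relating the radius of the annulus to $T$ | An explicit rectangle |
| Choosing the slit | A pigeonhole argument over eight sectors | No slit |
| Mapping the domain into itself | A lemma using both Hölder conditions | Estimates (i)–(iii), valid for every tract |
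| Bounding the dimension | Topological pressure and Bowen's formula | Lemma 2 |
| Uniqueness of $\Theta$ | The Hardy–Littlewood theorem and the Riemann map of a square | The pointwise bound (5) |
| $\Theta\ge1$ | Hölder estimates and a pigeonhole argument across scales | An unbounded curve has infinite length |

The proof has two further consequences.

**Eventual hyperbolic dimension.** By (1) and (2), the repellers $X$ tend to infinity as $T\to\infty$. So both theorems also bound the *eventual* hyperbolic dimension of [DR], which counts only hyperbolic sets in $\{|z|\ge R\}$ and then lets $R\to\infty$.

**Tracts that are not Hölder.** In [MU1], the function $b$ is defined for each tract of a function in a class $\mathcal D$, whose tracts need not be Hölder. That definition uses $|\varphi(T)|$ in place of $d_T$, and the range $T\le|y|\le2T$. The number $\Theta_f$ is the largest, over the finitely many tracts, of the first positive zero of $b$.

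The geometric condition in the definition of $\mathcal D$ gives $|\varphi(a+iy)|\asymp|\varphi(T)|$ on this range. Hence (4) holds with $\kappa=1/2$, by the same argument. Theorem B then yields $\operatorname{HypDim}(f)\ge\Theta_f$ for every $f\in\mathcal D$.
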